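\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\operatorname*{osc}}

\begin{document}

\title[The quasi-linear Liouville equation: a short proof]{A short proof of the classification theorem\\ for the quasi-linear Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Esposito's classification of the finite-mass solutions of $-\Delta_nU=e^U$ in $\R^n$, which requires no pointwise asymptotics at infinity.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $n\geq 2$ and $\Delta_nU=\operatorname{div}(|\nabla U|^{n-2}\nabla U)$. The subject of this note is the problem
\begin{equation}\label{eq}
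-\Delta_nU=e^U\quad\hbox{in }\R^n,\qquad \int_{\R^n}e^U<+\infty .
\end{equation}
By a solution we mean a function $U\in C^1(\R^n)$ such that $e^U\in L^1(\R^n)$ and
\begin{equation}\label{weak}
\int_{\R^n}|\nabla U|^{n-2}\nabla U\cdot\nabla\Phi=\int_{\R^n}e^U\Phi
\end{equation}
for every Lipschitz function $\Phi$ with compact support. This class contains the $C^{1,\alpha}$ solutions considered in \cite{Esp18}. It also contains all weak solutions in $W^{1,n}_{\rm loc}(\R^n)$: for these, $e^U\in L^q_{\rm loc}$ for all finite $q$ by \cite{Tru}, and then $U\in C^{1,\alpha}_{\rm loc}$ by \cite{Dib,Ser,Tol}.

\medskip\noindent Set $c_n=n(\frac{n^2}{n-1})^{n-1}$ and let $\omega_n$ be the volume of the unit ball. For $\lambda>0$ and $p\in\R^n$, the function
\begin{equation}\label{bubble}
U_{\lambda,p}(x)=\log\frac{c_n\lambda^n}{\big(1+\lambda^{\frac n{n-1}}|x-p|^{\frac n{n-1}}\big)^n}
\end{equation}
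solves \eqref{eq} and has mass $\int_{\R^n} e^{U_{\lambda,p}}=c_n\omega_n$. We give a new proof that there are no other solutions.

\begin{thm}[Esposito \cite{Esp18}]\label{main}
Every solution of \eqref{eq} equals $U_{\lambda,p}$ for some $\lambda>0$ and $p\in\R^n$.
\end{thm}

\noindent In the plane, the theorem can be deduced from Liouville's representation formula \cite{Lio}. Chen and Li \cite{ChLi} proved it by moving planes, and their paper contains the isoperimetric lower bound on the mass. Chanillo and Kiessling \cite{ChKi} obtained the symmetry by matching the isoperimetric inequality with the Pohozaev identity. For problems in a ball, this method is due to Lions \cite{Lions} and was extended in \cite{KePa,Serra}. Radial solutions in any dimension were classified in \cite{KaLu}.

\medskip\noindent For $n>2$ there is no integral representation of $U$, and most of the work in the proofs known to us goes into controlling $U$ at infinity. The original proof \cite{Esp18} follows the isoperimetric--Pohozaev scheme. It obtains the logarithmic behavior of $U$ from the Kelvin transform, estimates of Brezis--Merle type, Moser iteration, the theory of isolated singularities and a compactness argument. Esposito later simplified the classification by proving a general theorem on isolated singularities \cite{Esp21}. Ciraolo and Li \cite{CiLi} treated anisotropic operators, for which there is no Kelvin transform, again by establishing sharp asymptotics for $U$ and $\nabla U$; see \cite{DGL} for convex cones. The $P$-function proof of Ciraolo, Esposito and Li \cite{CEL} avoids the isoperimetric inequality, but it takes the asymptotics and the value of the mass from \cite{Esp21} and uses second-order regularity. The results on manifolds in \cite{Cai,CMR} assume a logarithmic lower bound on $U$.

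Closest in spirit to our treatment of infinity is the work of Liu, Tang and Wang \cite{LTW} on equations with variable coefficients. For solutions that are bounded above, they compute the Pohozaev boundary term along a sequence of radii without a pointwise expansion, by comparison with $n$-harmonic functions and compactness on annuli.

\medskip\noindent We keep the isoperimetric--Pohozaev scheme, and simplify both of its halves. Define $m$ and $\gamma$ by
\begin{equation}\label{gamma}
m=\int_{\R^n}e^U=n\omega_n\gamma^{n-1},
\end{equation}
so that $m\leq c_n\omega_n$ means $\gamma\leq\frac{n^2}{n-1}$. The main observation is that the Pohozaev identity gives this bound as soon as
\begin{equation}\label{key}
\liminf_{r\to+\infty}\ \frac{r}{n\omega_n}\int_{\partial B_r}|\nabla U|^n\leq\gamma^n ,
\end{equation}
where $B_r=B_r(0)$, and that \eqref{key} has a short direct proof: if it failed, the energy of the negative part of $U$ in $B_r$ would blow up at a finite radius. We also write the isoperimetric argument as a single integral inequality, which shows that $|\nabla U|$ is a function of $U$ and leads at once to radial symmetry.

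\medskip\noindent Besides basic real analysis, we use only three classical facts (see e.g.\ \cite{AFP,Mag} for the first two).
\begin{itemize}
\item \emph{The coarea formula}: $\int_{\R^n}w(U)|\nabla U|=\int_\R w(t)\,\mathcal H^{n-1}(\{U=t\})\,dt$ for $U\in C^1(\R^n)$ and Borel $w\geq0$.
\item \emph{The isoperimetric inequality}: $\mathcal H^{n-1}(\partial\Omega)\geq n\omega_nR^{n-1}$ if $\Omega\subset\R^n$ is open and $|\Omega|=\omega_nR^n<+\infty$.
\item \emph{Morrey's inequality}: $\osc v\leq C(n)\|\nabla v\|_{L^n(\mathbb S^{n-1})}$ for Lipschitz functions $v$ on $\mathbb S^{n-1}$.
\end{itemize}
The proof needs no elliptic estimates, no compactness of rescaled solutions, no second derivatives of $U$ and no information on its critical set. It does not use the equality case of the isoperimetric inequality, and we do not have to show beforehand that $U$ is bounded above.

Section 2 contains an energy identity. In Section 3 we classify the solutions with $m\leq c_n\omega_n$. We prove \eqref{key} in Section 4, and deduce in Section 5 that $m\leq c_n\omega_n$ always holds.

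\section{An energy identity}

\noindent From now on $U$ is a solution of \eqref{eq}, and
$$\Omega_t=\{U>t\},\qquad M(t)=\int_{\Omega_t}e^U\leq m .$$
The sets $\Omega_t$ have finite measure but are not yet known to be bounded. We show that truncations of $U$ can nevertheless be used as test functions, as in the $L^1$ theory of \cite{BBGGPV,BoGa}. The result is an integrated form of the flux formula on level sets in \cite{Esp18}.

\begin{pro}\label{energy}
For every Borel function $w:\R\to[0,+\infty)$,
\begin{equation}\label{en}
\int_{\R^n}w(U)|\nabla U|^n=\int_\R w(t)M(t)\,dt .
\end{equation}
\end{pro}

\begin{proof}
For $k\in\mathbb N$, $k\geq1$, let $\eta_k(x)=\min\{1,(2-|x|/k)_+\}$, so that $\eta_k\uparrow1$ and $|\nabla\eta_k|\leq\frac1k$. The function $\phi(t)=(1+e^{-\frac t{n-1}})^{1-n}$ is increasing, takes values in $(0,1)$ and satisfies $\phi^n=e^t(\phi')^{n-1}$. Set
$$I_k=\int_{\R^n}\eta_k^n\,\phi'(U)|\nabla U|^n,\qquad J_k=\int_{\R^n}\eta_k^{n-1}\phi(U)|\nabla U|^{n-1}.$$
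H\"older's inequality gives $J_k^n\leq mI_k^{n-1}$, and the choice $\Phi=\eta_k^n\phi(U)$ in \eqref{weak} gives $I_k\leq m+nJ_k$. Hence $J_k$ is bounded, and by monotone convergence
\begin{equation}\label{L1}
\phi(U)|\nabla U|^{n-1}\in L^1(\R^n).
\end{equation}
Now fix $a<b$, let $T(t)=\min\{(t-a)_+,b-a\}$ and take $\Phi=\eta_kT(U)$ in \eqref{weak}. Since $T\leq C\phi$, the term containing $\nabla\eta_k$ is $O(1/k)$ by \eqref{L1}. Letting $k\to+\infty$ and using Fubini's theorem, we obtain
$$\int_{\{a<U<b\}}|\nabla U|^n=\int_{\R^n}e^UT(U)=\int_a^bM(t)\,dt .$$
Thus the image of the measure $|\nabla U|^ndx$ under $U$ agrees with $M(t)\,dt$ on bounded open intervals, and therefore on all Borel sets.
\end{proof}

\section{Solutions of small mass}

\noindent The isoperimetric half of the proof is the following statement.

\begin{thm}\label{small}
If $m\leq c_n\omega_n$, then $U=U_{\lambda,p}$ for some $\lambda>0$ and $p\in\R^n$.
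\end{thm}

\begin{proof}
Let $t_0=\sup U\in(-\infty,+\infty]$, $D=\{U<t_0\}$ and $Z=\R^n\setminus D$. Define $R,\sigma:\R\to[0,+\infty)$ by
$$|\Omega_t|=\omega_nR(t)^n,\qquad M(t)=n\omega_n\sigma(t)^{n-1}.$$
Both functions are nonincreasing, right-continuous, positive exactly for $t<t_0$, and tend to $0$ at $+\infty$. Moreover $R(-\infty)=+\infty$ and $\sigma(-\infty)=\gamma$.

\medskip\noindent\emph{Step 1: $|\nabla U|$ is a function of $U$.} On $D$ consider the function and the measure
$$q=\frac{R(U)}{\sigma(U)}|\nabla U|,\qquad d\mu=\sigma(U)e^U\,dx .$$
Since $\int_{-\infty}^{t_0}e^t|\Omega_t|\,dt=m$, identity \eqref{en} gives
\begin{equation}\label{qn}
\int_Dq^n\,d\mu=\int_{-\infty}^{t_0}\frac{R(t)^n}{\sigma(t)^{n-1}}\,e^tM(t)\,dt=n\int_{-\infty}^{t_0}e^t|\Omega_t|\,dt=nm .
\end{equation}
Since $\partial\Omega_t\subset\{U=t\}$, the coarea formula and the isoperimetric inequality give
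\begin{equation}\label{q1}
\int_Dq\,d\mu=\int_{-\infty}^{t_0}R(t)e^t\,\mathcal H^{n-1}(\{U=t\})\,dt\geq n\int_{-\infty}^{t_0}e^t|\Omega_t|\,dt=nm .
\end{equation}
To estimate $\mu(D)$, let $0<\tau<\gamma$ and let $t_\tau$ be the least $t$ with $\sigma(t)\leq\tau$. Then $\{\sigma(U)\leq\tau\}=\{U\geq t_\tau\}$, so
\begin{equation}\label{quantile}
\int_{\{\sigma(U)\leq\tau\}}e^U=\lim_{t\uparrow t_\tau}M(t)\geq n\omega_n\tau^{n-1}.
\end{equation}
Using the assumption $\gamma\leq\frac{n^2}{n-1}$ in the last step, we get
\begin{equation}\label{q0}
\mu(D)=\int_0^\gamma d\tau\int_{\{\sigma(U)>\tau\}}e^U\leq\int_0^\gamma(m-n\omega_n\tau^{n-1})\,d\tau=\frac{n-1}{n}\gamma m\leq nm .
\end{equation}
From \eqref{qn}, \eqref{q1} and \eqref{q0} it follows that
$$\int_D(q^n-nq+n-1)\,d\mu\leq0 .$$
The integrand is nonnegative and vanishes only where $q=1$. Hence $q=1$ a.e.\ in $D$, and $\mu(D)=nm$ by \eqref{qn}. Consequently \eqref{quantile} is an equality for a.e.\ $\tau\in(0,\gamma)$. Since $\sigma(U)=0$ on $Z$, letting $\tau\to0$ shows that $|Z|=0$.

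\medskip\noindent\emph{Step 2: $U$ is radial.} For $a<b<t_0$, Step 1 and \eqref{en} give
$$|\Omega_a|-|\Omega_b|=\int_{\{a<U\leq b\}}\frac{R(U)^n}{\sigma(U)^n}|\nabla U|^n=\int_a^b\frac{n|\Omega_t|}{\sigma(t)}\,dt .$$
Together with $|Z|=0$, this shows that every level set of $U$ is null. Thus $R$ and $\sigma$ are continuous on $\R$, and the same formula yields
\begin{equation}\label{Rprime}
R\in C^1(-\infty,t_0),\qquad R'=-\frac R\sigma<0 .
\end{equation}
In particular, $R$ maps $(-\infty,t_0)$ bijectively onto $(0,+\infty)$.

We now consider $\rho=R(U)$, a device familiar from the study of equality in the P\'olya--Szeg\H{o} inequality \cite{BrZi,FeVo}. This function is continuous and nonnegative. On $\{\rho>0\}=D$ it is $C^1$, with $|\nabla\rho|=q=1$ by \eqref{Rprime}. Hence $\rho$ is $1$-Lipschitz on $\R^n$. Also $\{\rho<R(t)\}=\Omega_t$ for $t<t_0$, so
$$|\{\rho<r\}|=\omega_nr^n\qquad\hbox{for all }r>0 .$$
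It follows that $\inf\rho=0$. Moreover $\rho\to+\infty$ at infinity, since otherwise some sublevel set would contain infinitely many disjoint unit balls. Therefore $\rho(p)=0$ for some $p\in\R^n$. The open set $\{\rho<r\}$ then contains $B_r(p)$ and has the same volume, so the two sets coincide. Thus $\rho(x)=|x-p|$, that is, $U(x)=u(|x-p|)$ for $x\neq p$, where $u$ is the inverse of $R$.

\medskip\noindent\emph{Step 3: the profile.} For $r>0$ set $h(r)=\sigma(u(r))>0$ and $y(r)=r^ne^{u(r)}$. By \eqref{Rprime} we have $ru'=-h$, and by the definition of $\sigma$ we have $h(r)^{n-1}=\int_0^rs^{n-1}e^{u(s)}ds$. Hence
$$ry'=(n-h)y,\qquad r(h^{n-1})'=y ,$$
so that $y'=(n-h)(h^{n-1})'$. Both $h$ and $y$ tend to $0$ as $r\to0$, and integration gives
\begin{equation}\label{first}
y=nh^{n-1}\Big(1-\frac h\beta\Big),\qquad\beta=\frac{n^2}{n-1}.
\end{equation}
In particular $0<h<\beta$, and $r(h^{n-1})'=y$ becomes the logistic equation $rh'=\frac n{n-1}h(1-\frac h\beta)$. Thus $\frac h{\beta-h}=(\lambda r)^{\frac n{n-1}}$ for some $\lambda>0$. Substituting into \eqref{first} and using $n\beta^{n-1}=c_n$, we find
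$$r^ne^{u(r)}=\frac{c_n(\lambda r)^n}{\big(1+(\lambda r)^{\frac n{n-1}}\big)^n},$$
which is \eqref{bubble}.
\end{proof}

\section{The gradient of $U$ on large spheres}

\noindent We write $\langle f\rangle_r$ for the mean value of $f$ over $\partial B_r$, and set
$$G(r)=r\,\big\langle|\nabla U|^n\big\rangle_r^{1/n}.$$
The next theorem is \eqref{key}, and it replaces the asymptotic analysis in the earlier proofs. Controlling the oscillation on spheres by the $n$-energy is a classical technique from quasiconformal theory \cite{Geh}. Here we combine it with the exact constant provided by Proposition \ref{energy}.

\begin{thm}\label{spheres}
Every solution of \eqref{eq} satisfies $\displaystyle\liminf_{r\to+\infty}G(r)\leq\gamma$.
\end{thm}

\begin{proof}
Let
$$v=\max\{-U,0\},\qquad K(r)=\max_{\partial B_r}v,\qquad g(r)=r\,\big\langle|\nabla U|^n\,\mathbf 1_{\{U<0\}}\big\rangle_r^{1/n}.$$
The function $g$ is measurable and locally bounded. Morrey's inequality, rescaled to $\partial B_r$, gives
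\begin{equation}\label{morrey}
\osc_{\partial B_r}v\leq Cg(r)\qquad\hbox{for all }r>0 .
\end{equation}
The choice $\Phi=(v-K(r))_+\mathbf 1_{B_r}$ in \eqref{weak} gives $-\int|\nabla\Phi|^n=\int e^U\Phi\geq0$. Hence $\Phi=0$, that is, $U\geq-K(r)$ in $B_r$. This has two consequences. First, $\omega_nr^ne^{-K(r)}\leq m$, so $K(r)\to+\infty$ as $r\to+\infty$. Second, by \eqref{en} and \eqref{gamma}, for $r\geq1$
$$\int_1^rg(s)^n\,\frac{ds}s\leq\frac1{n\omega_n}\int_{\{-K(r)\leq U<0\}}|\nabla U|^n\leq\gamma^{n-1}K(r).$$
On the other hand, \eqref{morrey}, integration along rays and H\"older's inequality on spheres give
$$K(r)\leq\langle v\rangle_r+Cg(r)\leq\langle v\rangle_1+\int_1^rg(s)\,\frac{ds}s+Cg(r).$$
Combining the last two estimates, we obtain, with $C$ independent of $r$,
\begin{equation}\label{ode}
\int_1^r\big(g^n-\gamma^{n-1}g\big)\frac{ds}s\leq C\big(1+g(r)\big)\qquad\hbox{for all }r\geq1 .
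\end{equation}

\medskip\noindent We claim that $\liminf_{r\to+\infty}g(r)\leq\gamma$. Otherwise there are $b>\gamma$ and $r_0\geq1$ such that $g\geq b$ on $[r_0,+\infty)$. On this interval $g^n-\gamma^{n-1}g\geq\big(1-(\gamma/b)^{n-1}\big)g^n$, and constants are bounded by multiples of $g$. So \eqref{ode} yields
$$0<E(r):=\int_{r_0}^rg^n\,\frac{ds}s\leq C'g(r)\qquad\hbox{for all }r>r_0 .$$
Since $E$ is locally Lipschitz and $rE'=g^n$ a.e., there is $c>0$ such that $(E^{1-n})'\leq-c/r$ for a.e.\ $r>r_0$. Then $E^{1-n}$ becomes negative for large $r$, a contradiction.

\medskip\noindent Choose $r_k\to+\infty$ with $\limsup_kg(r_k)\leq\gamma$. By \eqref{morrey},
$$\min_{\partial B_{r_k}}v\geq K(r_k)-Cg(r_k)\to+\infty .$$
For large $k$ we thus have $U<0$ on $\partial B_{r_k}$, and so $G(r_k)=g(r_k)$.
\end{proof}

\section{The Pohozaev bound on the mass}

\noindent The Pohozaev identity for $C^1$ solutions is known in much greater generality \cite{DMS}. On a ball it follows in a few lines from convexity, and we include the argument. Here $\nu=x/|x|$.

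\begin{lm}\label{poho}
For every $r>0$,
\begin{align}
\int_{B_r}e^U&=-\int_{\partial B_r}|\nabla U|^{n-2}\partial_\nu U,\label{flux}\\
n\int_{B_r}e^U&=r\int_{\partial B_r}\Big(e^U+|\nabla U|^{n-2}(\partial_\nu U)^2-\frac1n|\nabla U|^n\Big).\label{po}
\end{align}
\end{lm}

\begin{proof}
Let $\psi\in C^1(\R^n)$. Taking $\Phi=\psi\min\{1,(r-|x|)_+/\delta\}$ in \eqref{weak} and letting $\delta\to0$, we get
$$\int_{B_r}e^U\psi+\int_{\partial B_r}\psi\,|\nabla U|^{n-2}\partial_\nu U=\int_{B_r}|\nabla U|^{n-2}\nabla U\cdot\nabla\psi .$$
For $\psi=1$ this is \eqref{flux}. Next take $\psi(x)=U(\theta x)-U(x)$ with $\theta>0$. By the convexity of $\xi\mapsto\frac1n|\xi|^n$, the right-hand side is at most
$$\frac1n\int_{B_r}\big(|\theta\nabla U(\theta x)|^n-|\nabla U(x)|^n\big)\,dx=\frac1n\Big(\int_{B_{\theta r}}|\nabla U|^n-\int_{B_r}|\nabla U|^n\Big).$$
Divide by $\theta-1$ and note that $\psi/(\theta-1)\to x\cdot\nabla U$ uniformly on $\overline{B_r}$ as $\theta\to1$. The limits $\theta\downarrow1$ and $\theta\uparrow1$ give opposite inequalities, so
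$$\int_{B_r}x\cdot\nabla e^U+r\int_{\partial B_r}|\nabla U|^{n-2}(\partial_\nu U)^2=\frac rn\int_{\partial B_r}|\nabla U|^n .$$
Integrating the first term by parts gives \eqref{po}.
\end{proof}

\noindent Together with Theorem \ref{small}, the following bound proves Theorem \ref{main}.

\begin{thm}\label{upper}
Every solution of \eqref{eq} satisfies $m\leq c_n\omega_n$.
\end{thm}

\begin{proof}
Divide \eqref{po} by $n\omega_n$ and discard the positive boundary term $e^U$. This gives
$$r^n\big\langle|\nabla U|^{n-2}(\partial_\nu U)^2\big\rangle_r\leq n\gamma^{n-1}+\frac1nG(r)^n .$$
By \eqref{flux} and the Cauchy--Schwarz and H\"older inequalities,
\begin{align*}
\Big(\frac1{n\omega_n}\int_{B_r}e^U\Big)^2&\leq r^n\big\langle|\nabla U|^{n-2}(\partial_\nu U)^2\big\rangle_r\cdot r^{n-2}\big\langle|\nabla U|^{n-2}\big\rangle_r\\
&\leq\Big(n\gamma^{n-1}+\frac1nG(r)^n\Big)G(r)^{n-2}.
\end{align*}
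The left-hand side tends to $\gamma^{2n-2}$ as $r\to+\infty$, and the right-hand side is an increasing function of $G(r)$. Theorem \ref{spheres} therefore implies
$$\gamma^{2n-2}\leq\Big(n\gamma^{n-1}+\frac{\gamma^n}n\Big)\gamma^{n-2}.$$
This says that $\gamma\leq n+\frac\gamma n$, that is, $\gamma\leq\frac{n^2}{n-1}$.
\end{proof}

\end{document}
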